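# Negative moments of characteristic polynomials with an arbitrary variance profile: a bosonic Heilmann–Lieb theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Gaussian Hermitian matrices with independent entries of arbitrary variances. We prove that the averaged inverse characteristic polynomial has no zeros when all spectral parameters lie in the upper half-plane, and that its logarithm is the potential of a positive measure. For real symmetric matrices the same holds with the exponent $-1/2$. This is a counterpart, for the lowest negative moment, of the Heilmann–Lieb theorem on matching polynomials. It follows from a general closure property of the Laplace transform on the positive orthant. We deduce a self-consistent equation with a dimension-free error term, and analyticity of the infinite volume limit. As a further consequence, every quadratic polynomial with nonnegative coefficients in independent generalized gamma convolutions is again a generalized gamma convolution.

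## 1. Introduction

Let $S=(S_{jk})$ be a symmetric $n\times n$ matrix with nonnegative entries. Let $H$ be a Hermitian matrix whose entries on and above the diagonal are independent centred Gaussians, with $\mathbb E|H_{jk}|^2=S_{jk}$. The off-diagonal entries are circularly symmetric. Put $\hat z=\operatorname{diag}(z_1,\dots,z_n)$.

The first positive moment of the characteristic polynomial is well understood for every such variance profile. Expansion of the determinant gives a sum over matchings $M$ [2]:

$$
\mathbb E\det(\hat z-H)=\sum_M(-1)^{|M|}\prod_{\{j,k\}\in M}S_{jk}\prod_{l\ \mathrm{unmatched}}z_l .
\tag{1}
$$

Heilmann and Lieb [1] proved that (1) does not vanish when all $\operatorname{Im}z_j>0$. This excludes phase transitions of monomer–dimer systems at positive monomer activity. It also attaches to each profile a positive measure on the real line, the matching measure [4].

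Much less is known about negative, or "bosonic", moments. For the Gaussian Unitary Ensemble (GUE), Fyodorov [5] found integral representations which closely resemble those of the positive moments. For invariant ensembles there are determinantal formulae [6]. A general profile has neither invariance nor an associated family of orthogonal polynomials. It is then unclear whether the Heilmann–Lieb theorem has a bosonic counterpart at all. Each determinant is nonzero, but its argument ranges over an interval of length $n\pi$, so the average of its inverse could vanish by cancellation.

We show that this does not happen. To treat two symmetry classes together, put $\theta=1$ in the Hermitian case. Put $\theta=1/2$ when $H$ is real symmetric, with independent centred Gaussian entries and $\mathbb EH_{jk}^2=(1+\delta_{jk})S_{jk}$. Define

$$
F(z_1,\dots,z_n)=\mathbb E\det(\hat z-H)^{-\theta},
\qquad
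G_j=-\frac1\theta\,\frac{\partial\log F}{\partial z_j}.
\tag{2}
$$

The branch of the power is fixed in Section 2.

**Theorem 1.** *For every $n$ and every profile $S$, the function $F$ has no zeros in the domain $\operatorname{Im}z_1,\dots,\operatorname{Im}z_n>0$, and $\operatorname{Im}G_j\le0$ there. There are symmetric probability measures $\nu_1,\dots,\nu_n$ on $\mathbb R$ such that, when all $z_j$ equal $z$,*

$$
G_j=\int\frac{\nu_j(dx)}{z-x},
\qquad
F=\exp\Big\{-\theta\sum_{j=1}^n\int\log(z-x)\,\nu_j(dx)\Big\}.
\tag{3}
$$

The matrix $S$ need not be positive semidefinite, and its diagonal may vanish. Band matrices, chiral matrices and Gaussian-weighted adjacency matrices of arbitrary graphs are all included.

For the GUE at equal spectral parameters, $F$ is expressed through a parabolic cylinder function. The positivity in (3) is then known from the theory of associated Hermite polynomials [8, 9]. For general quartic integrals, constructive expansions give domains of analyticity at weak coupling, see for example [10]. Here weak coupling means that $\operatorname{Im}z$ is large compared with the square root of the row sums of $S$. Theorem 1 has no such restriction.

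A second motivation comes from infinite divisibility. A *generalized gamma convolution* (GGC) is a weak limit of laws of finite sums of independent gamma variables, with arbitrary shapes and scales. These laws are self-decomposable, and in particular infinitely divisible [11]. Bondesson proved that products of independent GGC variables are GGC [12]. Together with closure under addition, this handles expressions in which each variable occurs only once. It does not handle $X_1X_2+X_2X_3+X_3X_1$, or $X_1X_2+X_2X_3+X_3X_4$. We settle the question for all polynomials of degree two.

**Theorem 2.** *Let $X_1,\dots,X_n$ be independent GGC variables, and let $P$ be a polynomial of degree at most two with nonnegative coefficients. Then $P(X_1,\dots,X_n)$ is GGC.*

This contains the product theorem. It also contains the exponent $2$ in Bondesson's conjecture on powers [12], a special case for which we claim no priority. We are not aware that either theorem has been posed in this generality as a conjecture. Related positivity results for representations of the form (3), under classical convolutions of independent variables, were recently obtained by Mergny [13].

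The standard operator proof for (1) starts from $\prod_jz_j$ and applies the operators $1-S_{jk}\partial_j\partial_k$, which preserve non-vanishing [3]. In the bosonic problem the initial function has poles and the second-order term has the opposite sign. We therefore use a stronger induction hypothesis, on the logarithmic gradient, and show that it survives integration over a half-line.

Section 2 reduces $F$ to an integral over the orthant. Section 3 proves the closure property and Theorem 1. Section 4 treats the self-consistent equation and the infinite volume limit, and Section 5 proves Theorem 2. Remaining questions are collected in Section 6. The one-dimensional integral and a moment estimate are worked out in the appendices.

## 2. The negative moment as an integral over the orthant

Write $\Pi=\{a\in\mathbb C:\operatorname{Re}a>0\}$ and $a_j=-iz_j\in\Pi$, so that $\hat z-H=i(\hat a+iH)$. In the Hermitian and real symmetric cases, respectively,

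$$
\det(\hat a+iH)^{-1}=\int_{\mathbb C^n}e^{-\varphi^\dagger(\hat a+iH)\varphi}\,\frac{d\varphi}{\pi^n},
\qquad
\det(\hat a+iH)^{-1/2}=\int_{\mathbb R^n}e^{-\varphi^T(\hat a+iH)\varphi}\,\frac{d\varphi}{\pi^{n/2}} .
$$

We fix the branch in (2) by

$$
\det(\hat z-H)^{-\theta}=e^{-i\pi n\theta/2}\det(\hat a+iH)^{-\theta}.
$$

The modulus of each integrand does not depend on $H$, so we may average under the integral. Put $q_j=|\varphi_j|^2$. In both cases $\varphi^\dagger H\varphi$ is a centred real Gaussian variable with variance $\theta^{-1}\sum_{j,k}S_{jk}q_jq_k$. Hence

$$
\mathbb E\,e^{-i\varphi^\dagger H\varphi}
=\exp\Big\{-\frac1{2\theta}\sum_{j,k}S_{jk}q_jq_k\Big\}.
$$

We now take the invariants $q_j$ as integration variables. This is the scalar case, applied at each site, of the passage to Gram matrices in [5]; a lattice version appears in [7]. It requires no positive definiteness of $S$.

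It is useful to allow different shape parameters. For $\theta_1,\dots,\theta_n>0$ and a symmetric matrix $A$ with nonnegative entries, define on $\Pi^n$

$$
\mathcal Z(a)=\int_{(0,\infty)^n}
\exp\Big\{-a\cdot q-\frac12q^TAq\Big\}
\prod_{j=1}^n\frac{q_j^{\theta_j-1}\,dq_j}{\Gamma(\theta_j)} .
\tag{4}
$$

Integrating out the phases or signs of the $\varphi_j$ gives

$$
F(z)=e^{-i\pi n\theta/2}\,\mathcal Z(-iz),
\qquad \theta_j=\theta,\quad A=S/\theta .
\tag{5}
$$

## 3. Laplace transforms without zeros

Let $\mathcal S_n$ be the class of holomorphic functions $f$ on $\Pi^n$ which have no zeros and satisfy

$$
\operatorname{Re}\big(-\partial_j\log f\big)\ge0,
\qquad j=1,\dots,n.
\tag{6}
$$

Condition (6) says that $|f|$ does not increase when a variable is moved to the right. The class is closed under multiplication.

We need the following fact about a single integration. It is proved in Appendix A.

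**Lemma.** *Let $D=\{q:\operatorname{Re}q>-\rho\}$ with $\rho>0$. Let $\Phi$ be holomorphic in $D$, with $\operatorname{Re}\Phi'\ge\varepsilon>0$. Then*

$$
I=\int_0^\infty e^{-\Phi(q)}\,dq\ne0 .
$$

*Moreover, there is a curve $(y_s)_{s\ge0}$ with $\operatorname{Re}y_s\ge0$ and $|y_s|\le s/\varepsilon$ such that*

$$
\frac1I\int_0^\infty h(q)\,e^{-\Phi(q)}\,dq=\int_0^\infty h(y_s)\,e^{-s}\,ds
\tag{7}
$$

*for every $h$ holomorphic in $D$ with $|h(q)|\le C(1+|q|^2)$.*

Thus the average with a complex weight equals an ordinary expectation along a curve in the closed right half-plane.

**Proposition.** *Let $f\in\mathcal S_n$ be positive on $(0,\infty)^n$. Suppose that*

$$
\mathcal Lf(a)=\int_{(0,\infty)^n}e^{-a\cdot q}f(q)\,dq
$$

*is finite for all $a\in(0,\infty)^n$. Then $\mathcal Lf\in\mathcal S_n$.*

*Proof.* First take any $m$, any $w\in\mathcal S_m$ and a coordinate vector $e_j$. We claim that

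$$
K(a,b)=\int_0^\infty e^{-aq}\,w(b+qe_j)\,dq,
\qquad (a,b)\in\Pi\times\Pi^m,
\tag{8}
$$

belongs to $\mathcal S_{m+1}$.

Since $|w(b+qe_j)|\le|w(b)|$, the integral converges locally uniformly. So $K$ is holomorphic and may be differentiated under the integral sign. Fix $(a,b)$, put $\rho=\frac12\operatorname{Re}b_j$, and define

$$
\Phi(q)=aq-\log w(b+qe_j),
\qquad
h_k(q)=-(\partial_k\log w)(b+qe_j).
$$

Each $h_k$ has nonnegative real part on $\operatorname{Re}q>-2\rho$. The Herglotz representation therefore gives $|h_k(q)|\le C(1+|q|^2)$ on $\operatorname{Re}q>-\rho$. Also $\operatorname{Re}\Phi'=\operatorname{Re}(a+h_j)\ge\operatorname{Re}a$.

By the Lemma, $K(a,b)\ne0$, and

$$
-\partial_a\log K=\int_0^\infty y_s\,e^{-s}\,ds,
\qquad
-\partial_{b_k}\log K=\int_0^\infty h_k(y_s)\,e^{-s}\,ds .
$$

Both expressions have nonnegative real part. This proves the claim.

Now apply (8) to $f$, once in each of its $n$ original variables, and set $b=\kappa\mathbf 1$, where $\kappa>0$ and $\mathbf 1=(1,\dots,1)$. We find that

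$$
a\longmapsto\int_{(0,\infty)^n}e^{-a\cdot q}f(q+\kappa\mathbf 1)\,dq
$$

belongs to $\mathcal S_n$. Since $0<f(q+\kappa\mathbf 1)\le f(q)$, these functions converge locally uniformly to $\mathcal Lf$ as $\kappa\downarrow0$. The limit is positive at real points, so by Hurwitz's theorem it has no zeros. Inequality (6) then passes to the limit. ∎

We apply this to (4). Suppose first that all $\theta_j\le1$. For $f(q)=e^{-q^TAq/2}\prod_jq_j^{\theta_j-1}$ we have

$$
-\partial_j\log f=\frac{1-\theta_j}{q_j}+\sum_kA_{jk}q_k ,
$$

which has nonnegative real part on $\Pi^n$. Hence $\mathcal Z\in\mathcal S_n$.

For general shapes, choose an integer $L\ge\max_j\theta_j$. The function $q^{\theta_j-1}/\Gamma(\theta_j)$ is the $L$-fold convolution of $q^{\theta_j/L-1}/\Gamma(\theta_j/L)$. We may therefore replace $q_j$ in (4) by a sum of $L$ new variables, each with the same parameter $a_j$. The new quadratic form again has nonnegative coefficients. Setting variables equal preserves non-vanishing and adds the corresponding logarithmic derivatives. Consequently

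$$
\mathcal Z\in\mathcal S_n
\qquad\text{for all }\theta_1,\dots,\theta_n>0 .
\tag{9}
$$

Put $g_j=-\partial_j\log\mathcal Z$ and $\Theta=\sum_j\theta_j$. Rescaling $q$ in (4) and using dominated convergence, we get

$$
r^\Theta\mathcal Z(r\mathbf 1)\to1,
\qquad
r\,g_j(r\mathbf 1)\to\theta_j
\qquad(r\to+\infty).
$$

A holomorphic function $g$ on $\Pi$ with $\operatorname{Re}g\ge0$ and $rg(r)\to1$ has the form $\int(r+ix)^{-1}\nu(dx)$ for a unique probability measure $\nu$ [15]. If $g$ is real on the positive axis, uniqueness makes $\nu$ symmetric. Thus

$$
g_j(r\mathbf 1)=\theta_j\int\frac{\nu_j(dx)}{r+ix}
=\theta_j\int\frac{r\,\nu_j(dx)}{r^2+x^2}.
\tag{10}
$$

For real $r>0$ it follows that

$$
\frac{d}{dr}\log\big(r^\Theta\mathcal Z(r\mathbf 1)\big)
=\sum_j\theta_j\int\frac{x^2\,\nu_j(dx)}{r(r^2+x^2)} .
$$

Integrating from $r$ to infinity, by Tonelli's theorem,

$$
r^\Theta\mathcal Z(r\mathbf 1)
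=\exp\Big\{-\frac12\sum_j\theta_j\int\log\Big(1+\frac{x^2}{r^2}\Big)\nu_j(dx)\Big\}.
\tag{11}
$$

In particular, the logarithmic integrals are finite.

By (5), $G_j(z)=-i\theta^{-1}g_j(-iz)$. Statement (9) is therefore the first assertion of Theorem 1. Equations (10) and (11) give (3) on the positive imaginary axis, and then everywhere by analytic continuation. **Theorem 1 is proved.**

Unlike (1), the theorem depends on more than the variances of the entries. If $n=1$ and $H=\pm1$ with equal probabilities, then $\mathbb E(z-H)^{-1}=z/(z^2-1)$. The measure in (3) would be $\delta_1+\delta_{-1}-\delta_0$, which is not positive.

## 4. Self-consistent equation. Infinite volume limit

Insert $\partial_{q_j}q_j$ in front of the integrand of (4). The resulting integral vanishes, which gives

$$
a_jg_j+\sum_kA_{jk}\big(g_jg_k-\partial_kg_j\big)=\theta_j .
\tag{12}
$$

In the variables of (2) this reads

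$$
1-z_jG_j+G_j\sum_kS_{jk}G_k
=\frac1\theta\sum_kS_{jk}\frac{\partial G_j}{\partial z_k}.
\tag{13}
$$

The right side is a sum of covariances with respect to a complex weight. Theorem 1 lets us bound it.

Suppose that $g$ is holomorphic on $\Pi^n$ with $\operatorname{Re}g\ge0$. Then

$$
\sum_k(\operatorname{Re}a_k)\,|\partial_kg(a)|\le\operatorname{Re}g(a).
\tag{14}
$$

Indeed, choose conformal automorphisms $\psi_k$ of $\Pi$ with $\psi_k(1)=a_k$. They satisfy $|\psi_k'(1)|=\operatorname{Re}a_k$, and the argument of $\psi_k'(1)$ can be prescribed freely. Choose it so that $\psi_k'(1)\,\partial_kg(a)\ge0$. The Schwarz–Pick inequality $|\phi'(1)|\le\operatorname{Re}\phi(1)$, applied to $\phi=g(\psi_1,\dots,\psi_n)$, is (14).

Combining (13) and (14), we obtain at $z_1=\dots=z_n=E+i\eta$

$$
\Big|\,1-zG_j+G_j\sum_kS_{jk}G_k\Big|
\le\frac{\max_kS_{jk}}{\theta\,\eta}\;|\operatorname{Im}G_j| .
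\tag{15}
$$

If the rows of $S$ sum to one, the equation obtained by dropping the right side is solved by the Cauchy transform of the semicircle law. For $S_{jk}\le1/W$, the coefficient on the right is small as soon as $\eta\gg1/W$. It does not depend on $n$, on $E$, or on the geometry of the profile.

Next let $S$ be indexed by a countable set, with all row sums at most $\sigma$. For a finite subset $\Lambda$, let $F^\Lambda$, $G_j^\Lambda$ and $\nu_j^\Lambda$ refer to the restriction of $S$ to $\Lambda$. Appendix B shows that the even moments of $\nu_j^\Lambda$ are nondecreasing in $\Lambda$ and satisfy

$$
\int x^{2p}\,\nu_j^\Lambda(dx)\le(5\sigma)^p\,p!\,.
\tag{16}
$$

The odd moments vanish. Along any increasing exhaustion, the moments therefore converge to limits which do not depend on the exhaustion. By (16) these limits $M_{2p}$ satisfy Carleman's condition $\sum_pM_{2p}^{-1/(2p)}=\infty$, so they determine a unique probability measure [15]. Hence $\nu_j^\Lambda$ converges weakly, and $G_j^\Lambda$ converges locally uniformly in the upper half-plane.

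Suppose in addition that $S$ is translation invariant on $\mathbb Z^d$, and call the common limiting measure $\nu$. Most sites of a large cube are far from its boundary. By monotonicity, the moments of $|\Lambda|^{-1}\sum_{j\in\Lambda}\nu_j^\Lambda$ then converge to those of $\nu$ as the cubes $\Lambda$ grow. The bound on the second moment makes the logarithm in (3) uniformly integrable. Thus

$$
\lim_{\Lambda\uparrow\mathbb Z^d}\frac1{|\Lambda|}\log F^\Lambda(z,\dots,z)
=-\theta\int\log(z-x)\,\nu(dx).
\tag{17}
$$

The bosonic free energy is therefore analytic in the whole upper half-plane, in every dimension and for every summable profile.

## 5. Implications for infinite divisibility

We use three standard facts [11].

- The GGC class is closed under weak convergence to a probability law.
- It contains the nonnegative constants.
- A probability law is GGC if its Laplace transform is $\exp\{-\int\log(1+\lambda u)\,\tau(du)\}$ for a finite positive measure $\tau$ on $[0,\infty)$.

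Let $\gamma_1,\dots,\gamma_n$ be independent gamma variables with unit scale and shapes $\theta_j$. Put $V=\frac12\sum_{j,k}A_{jk}\gamma_j\gamma_k$, with $A$ as in (4). Rescale the integration variables by $r=\lambda^{-1/2}$ and use (11). This gives

$$
\mathbb E\,e^{-\lambda V}
=r^\Theta\mathcal Z(r\mathbf 1)
=\exp\Big\{-\frac12\sum_j\theta_j\int\log(1+\lambda x^2)\,\nu_j(dx)\Big\}.
\tag{18}
$$

So $V$ is GGC.

Now let $P$ and $X_1,\dots,X_n$ be as in Theorem 2. Adjoining $X_0=1$ turns $P$ into a quadratic form with nonnegative coefficients. Approximate the variables $X_0,\dots,X_n$ in law, independently, by finite sums of independent gamma variables.

After substitution, the form becomes a quadratic form with nonnegative coefficients in independent gamma variables of unit scale. It is GGC by (18). By the continuous mapping theorem, these forms converge in law to $P(X_1,\dots,X_n)$. **Theorem 2 is proved.**

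For example, $\sum_{j,k}A_{jk}\xi_j^2\xi_k^2$ is infinitely divisible for independent centred Gaussian variables $\xi_j$ and any $A_{jk}\ge0$. The quartic form need not be convex.

## 6. Conclusions and open questions

The lowest negative moment shares the half-plane property of the first positive moment for every Gaussian variance profile. Its spectral measure is positive, satisfies (15), and has an infinite volume limit. All of this rests on the invariance of condition (6) under the Laplace transform.

The Proposition also applies to other integrands. Let $U$ be a polynomial with nonnegative coefficients and no zeros in $\Pi^n$. Factoring $U$ in one variable at a time shows that $\operatorname{Re}\partial_j\log U\ge0$. Hence $U^{-\alpha}\in\mathcal S_n$ for every $\alpha>0$. The first Symanzik polynomial of a connected graph is such a polynomial [16]. Consequently, every convergent scalar vacuum Feynman integral

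$$
\int_{(0,\infty)^n}U(q)^{-D/2}\,e^{-\sum_em_e^2q_e}\,dq,
\qquad D>0,
$$

is nonzero when all $\operatorname{Re}m_e^2>0$.

Several questions remain open here. Higher negative moments replace each $q_j$ by a positive matrix, and the Lemma does not apply to matrix cones. The proof also does not cover moments of the absolute value of the determinant, or matrices with a non-diagonal mean. Finally, a cubic monomial in the exponent of (4) violates (6), so we make no claim about Theorem 2 in higher degree.

## Appendix A. Proof of the representation (7)

The argument uses two flows. It is a half-plane relative of Libera's lemma and of first-order differential subordinations in the disc [14], but we need no results from that theory.

We begin with a general observation. Let $b$ be holomorphic in $D$, with $\operatorname{Re}b>0$ and $|b|\le1/\varepsilon$. Consider

$$
\frac{d}{ds}T_s(x)=b(T_s(x)),\qquad T_0(x)=x\in D .
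$$

The real part of a trajectory increases and its speed is bounded. So $T_s(x)$ exists for all $s\ge0$, stays in $D$, and satisfies $|T_s(x)-x|\le s/\varepsilon$. It depends holomorphically on $x$.

For $h$ holomorphic in $D$ with at most quadratic growth, put

$$
(R_bh)(x)=\int_0^\infty h(T_s(x))\,e^{-s}\,ds .
$$

This function is holomorphic and again has at most quadratic growth. The semigroup property gives

$$
(R_bh)(T_t(x))=e^t\int_t^\infty h(T_s(x))\,e^{-s}\,ds .
$$

Differentiating at $t=0$, we obtain

$$
b\,(R_bh)'=R_bh-h .
\tag{A1}
$$

**The first flow.** Let $p=1/\Phi'$, so that $\operatorname{Re}p>0$ and $|p|\le1/\varepsilon$. Define $u=R_pp$. Since $u$ is an average of values of $p$,

$$
\operatorname{Re}u>0,\qquad |u|\le1/\varepsilon .
$$

By (A1), $pu'=u-p$. Equivalently $u'-\Phi'u=-1$, that is,

$$
\big(u\,e^{-\Phi}\big)'=-e^{-\Phi}.
\tag{A2}
$$

On the positive real axis, $|e^{-\Phi(q)}|\le|e^{-\Phi(0)}|\,e^{-\varepsilon q}$. Integrating (A2) along this axis gives

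$$
I=u(0)\,e^{-\Phi(0)}\ne0 .
$$

**The second flow.** The function $u$ itself satisfies the hypotheses imposed on $b$. Let $y_s$ be the trajectory of $\dot y=u(y)$ with $y_0=0$. Then $\operatorname{Re}y_s\ge0$ and $|y_s|\le s/\varepsilon$.

Given $h$, put $v=R_uh$. By (A1), $uv'=v-h$. Together with (A2) this yields

$$
\big(v\,u\,e^{-\Phi}\big)'=(uv'-v)\,e^{-\Phi}=-h\,e^{-\Phi}.
$$

Integrate along the positive real axis. The boundary term at infinity vanishes, because $u$ is bounded and $v$ grows at most quadratically. We get

$$
\int_0^\infty h(q)\,e^{-\Phi(q)}\,dq
=v(0)\,u(0)\,e^{-\Phi(0)}
=I\int_0^\infty h(y_s)\,e^{-s}\,ds ,
$$

which is (7). ∎

## Appendix B. Proof of the moment bound (16)

Fix a finite set $\Lambda$ and put $m_j=g_j/\theta$. With $A=S/\theta$, equation (12) becomes

$$
m_j=\frac1{a_j}\Big[1-\sum_{k\in\Lambda}S_{jk}\big(m_jm_k-\theta^{-1}\partial_km_j\big)\Big].
\tag{B1}
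$$

Replace $S$ by $tS$. For real $a_j>0$, the integral (4) is positive and smooth in $(t,a)$ up to $t=0$, by dominated convergence. Write the Taylor expansion of $m_j$ at $t=0$ as $\sum_{p\ge0}(-t)^pP_{j,p}(a)$. Comparing coefficients in (B1) gives $P_{j,0}=1/a_j$ and

$$
P_{j,p}=\frac1{a_j}\sum_{k\in\Lambda}S_{jk}
\Big(\sum_{l=0}^{p-1}P_{j,l}\,P_{k,p-1-l}-\theta^{-1}\partial_kP_{j,p-1}\Big).
\tag{B2}
$$

The operator $-\partial_k$ preserves polynomials in the variables $1/a_l$ with nonnegative coefficients. By induction, $P_{j,p}$ is such a polynomial, homogeneous of degree $2p+1$, and its coefficients are nondecreasing in $\Lambda$.

Let $c_p=\max_jP_{j,p}(\mathbf 1)$, so that $c_0=1$. Euler's identity gives

$$
\sum_k(-\partial_kP_{j,p-1})(\mathbf 1)=(2p-1)\,P_{j,p-1}(\mathbf 1),
$$

and every term on the left is nonnegative. Since $\theta^{-1}\le2$, equation (B2) implies

$$
c_p\le\sigma\Big(\sum_{l=0}^{p-1}c_l\,c_{p-1-l}+2(2p-1)\,c_{p-1}\Big).
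$$

We have $\sum_{l=0}^{p-1}l!\,(p-1-l)!\le p!$ and $2(2p-1)(p-1)!\le4\,p!$. Induction therefore gives $c_p\le(5\sigma)^pp!$.

Finally, rescaling $q$ in (4) shows that $m_j(r\mathbf 1;S)=r^{-1}m_j(\mathbf 1;S/r^2)$. By (10), as $r\to+\infty$,

$$
\int\frac{r\,\nu_j^\Lambda(dx)}{r^2+x^2}
\sim\sum_{p\ge0}(-1)^p\,\frac{P_{j,p}(\mathbf 1)}{r^{2p+1}} .
$$

Suppose that the even moments of order less than $2p$ have been identified with the corresponding coefficients. Subtracting these terms from both sides leaves

$$
\lim_{r\to\infty}\int\frac{r^2x^{2p}}{r^2+x^2}\,\nu_j^\Lambda(dx)=P_{j,p}(\mathbf 1).
$$

By monotone convergence, $\int x^{2p}\,\nu_j^\Lambda(dx)=P_{j,p}(\mathbf 1)$. This proves both the monotonicity in $\Lambda$ and the bound (16). ∎
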